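\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[scale={.76,.76}]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newcommand{\ten}{\mathbf{10}}
\newcommand{\five}{\mathbf{5}}
\newcommand{\fb}{\overline{\mathbf{5}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}

\begin{document}
\title{\bfseries A Reprieve for the Point of $E_8$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We classify the $SU(5)$ F-theory GUTs which descend from $E_8$, have a matter
parity inside $E_8$, and give the MSSM with massive quarks and leptons and no
dimension-five proton decay. We allow any factorisation of the spectral cover,
any solution of its trace condition, and T-brane backgrounds. For generic
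couplings, exactly one monodromy and one pattern of singlet VEVs survive, with
two minimal spectra. Although such models were found to have no semilocal
completion in the standard ansatz, we realise both on a cubic surface with a
point of $E_8$ and explicit fluxes. Holomorphy forbids the $\mu$-term and the
proton decay operator to all orders. In one model the only extra charged
states form a heavy $\five+\fb$. We do not construct a global completion, and
we show that any such completion needs a geometrically massive $U(1)$.
\end{abstract}

\newpage
\tableofcontents

\section{Introduction}

The group $E_8$ offers a common origin for the gauge group, the matter fields
and the selection rules of a grand unified theory (GUT). In F-theory
\cite{DW1,BHV} this idea takes a concrete form: an $SU(5)$ brane wraps a
surface $S$, hypercharge flux breaks $SU(5)$ and splits the Higgs multiplets,
and all matter curves may meet at a point of $E_8$ \cite{HTV}. The commutant
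$SU(5)_\perp$ of the GUT group then has to keep the Higgs doublets light and
the proton stable.

L\"udeling, Nilles and Stephan \cite{LNS} tested whether it can do so. They
found two local models with a matter parity $P_M\in SU(5)_\perp$ and showed
that neither extends to a semilocal model, that is, to all of $S$. Their
argument uses one solution of the trace condition on the spectral cover, due
to Dudas and Palti \cite{DP}, and treats each singlet together with its
conjugate. They left open whether another solution, or a T-brane background
\cite{CCHV}, changes the outcome.

Related work has been mostly discouraging. The models of \cite{DP} lift their
exotics and control proton decay, but their matter parity is imposed by hand.
Dolan, Marsano, Saulina and Sch\"afer-Nameki \cite{DMSS} solved the trace
condition more generally for covers with up to two $U(1)$'s. They showed that
if one singlet lifts the exotics of a flavour-blind Peccei--Quinn symmetry, it
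regenerates either the $\mu$-term or dimension-five proton decay. They set
aside covers with three $U(1)$'s, for which non-Kodaira points are hard to
avoid. The survey \cite{KMOR} found no satisfactory exotic-free spectral cover
with up to two $U(1)$'s. Proposed remedies use ingredients outside
$SU(5)_\perp$: charges beyond $E_8$ \cite{KMOR,BPS}, geometric parities
\cite{HKTW1}, or Wilson lines and $R$-symmetries \cite{CR}. We therefore
return to the question:
\begin{itemize}
\item[*] Can $SU(5)_\perp$ alone provide matter parity, light Higgs doublets
and a stable proton in a semilocal model?
\end{itemize}
The answer is yes, and the mechanism is unique within the framework specified
below.

Section~\ref{sec:setup} describes this framework. Its main tool is the
familiar fact that holomorphy can forbid an operator after the relevant
symmetry has been broken \cite{LNSe,TW,DP}. Section~\ref{sec:class} contains
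the classification. It requires the factorisation $2+1+1+1$ and vacuum
expectation values (VEVs) for exactly two types of charged singlets, without
their conjugates. There are two minimal spectra. One has the Higgs curves and
down-quark curves of the first model of \cite{LNS}. In the other, the heavy
states fill a complete $SU(5)$ multiplet. We know of no earlier semilocal
model with all the properties required in Section~\ref{sec:class}.

In Section~\ref{sec:semi} we realise both spectra on one spectral cover,
which has a point of $E_8$ and no point where all its coefficients vanish. We
give quantised fluxes and show that the singlet background exists and is
stable. We then combine the classification with an anomaly found by Palti
\cite{Palti}. This excludes, for every monodromy, a global completion in which
all the $U(1)$'s are geometrically massless. Section~\ref{sec:concl} discusses
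what remains open.

\section{Local Models, Operators and Singlet VEVs}\label{sec:setup}

\subsection{Curves and Fluxes}

Let $t_1,\dots,t_5$, with $\sum t_i=0$, be the weights of $SU(5)_\perp$. The
adjoint of $E_8$ gives fields $\ten_i$, $\fb_{ij}$ and $\theta_{ij}$ with
charges $t_i$, $t_i+t_j$ and $t_i-t_j$. The conjugate of $\fb_{ij}$ is
$\five_{ij}$. The monodromy divides the indices into \emph{blocks}, one for
each irreducible factor of the spectral cover. Curves related by the monodromy
are identified and counted once. Every union $I$ of blocks defines a $U(1)$
under which $t_i$ has charge $q_I=1-|I|/5$ for $i\in I$ and $q_I=-|I|/5$
otherwise.

A Higgs bundle which is not a direct sum of such pieces is an iterated
extension of them. The extension classes are VEVs of the $\theta_{ij}$
\cite{CCHV,DWglue}. We include T-branes in this way, so $\theta_{ij}$ may have
a VEV while $\theta_{ji}$ has none.

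Let $N$ be the hypercharge flux through a curve. The net chiralities are
\begin{equation}\label{chi}
\ten:\ \ \chi_Q=M,\quad\chi_u=M-N,\quad\chi_e=M+N;\qquad
\fb:\ \ \chi_d=M,\quad\chi_L=M-N,
\end{equation}
where $\chi_d$ and $\chi_L$ count $(\bar{\mathbf 3},\mathbf 1)_{1/3}$ and
$(\mathbf 1,\mathbf 2)_{-1/2}$. The only constraints used in the
classification are the Dudas--Palti relations,
\begin{equation}\label{DPrel}
\sum_{\ten}N=\sum_{\fb}N=0,\qquad \sum_{\ten}q_IN=\sum_{\fb}q_IN .
\end{equation}
They were observed in \cite{DP}, interpreted as anomaly constraints in
\cite{Marsano}, and derived for general spectral covers in \cite{DMSS}.

Write $N(I)$ for the total flux through the $\ten$ curves with index in $I$.
Similarly, $N(\Lambda^2I)$ and $N(I\times I^c)$ refer to the $\fb$ curves with
two indices and one index in $I$. The constant in $q_I$ drops out of
\eqref{DPrel}, which becomes
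\begin{equation}\label{key}
N(I)=2N(\Lambda^2I)+N(I\times I^c)=N(\Lambda^2I)-N(\Lambda^2I^c).
\end{equation}

\subsection{Holomorphy Orders the Curves}\label{sec:order}

As in \cite{DP,LNS} we assume \emph{generic couplings}: the superpotential is
a power series in the singlets, and every term allowed by the $U(1)$ charges
occurs, with unrelated coefficients. In particular, states of opposite charge
pair up, so each curve carries only its net chirality. Isometries of $S$,
$R$-symmetries and tuned couplings lie outside this framework.

Inserting $\langle\theta_{ij}\rangle$ into an operator turns an index $j$ into
$i$. We write $j\succeq i$ if $j$ can be turned into the block of $i$ by zero
or more such steps, and $j\succ i$ if the reverse is impossible. For pairs,
$ij\succeq kl$ means that $i\succeq k$ and $j\succeq l$, up to exchanging $k$
and $l$. Any neutral product of fields and singlets decomposes into such
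chains. Hence:
\begin{itemize}
\item A mass term for a field on a curve $w$ and a conjugate field on $w'$ is
allowed if and only if $w\succeq w'$.
\item $\ten_i\ten_j\five_{kl}$ is allowed if and only if $ij\succeq kl$.
\item $\ten\,\fb\,\fb$ or $\ten\,\ten\,\ten\,\fb$ is allowed if and only if
its five indices can be lowered to $1,2,3,4,5$.
\end{itemize}

An \emph{upper set} contains with each element everything above it, and a
\emph{lower set} is the complement of an upper set. Consider the fields $\phi$
of one standard model representation and one matter parity, and their
conjugates $\tilde\phi$. Let $\chi(\cU)$ be the net number of $\phi$'s on a
set $\cU$ of curves, and let $\tilde n$ be the number of $\tilde\phi$'s left
massless by the VEVs. The \emph{support} of the massless states is the set of
curves on which they have components. In Appendix~\ref{app} we prove:
\begin{enumerate}
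\item[(i)] Every upper set has $\chi(\cU)\geq-\tilde n$, and at least one
attains equality. We call such a set \emph{tight}.
\item[(ii)] If $\cU$ is tight, the massless $\tilde\phi$'s are supported in
$\cU$ and the massless $\phi$'s outside $\cU$.
\item[(iii)] If $\tilde n=0$, the complement of the lower set generated by the
support of the massless $\phi$'s is tight.
\end{enumerate}

\section{Models with Matter Parity}\label{sec:class}

We impose the following requirements.
\begin{enumerate}\addtocounter{enumi}{-1}
\item There is an unbroken matter parity
$P_M=\mathrm{diag}(\pm1,\dots,\pm1)\in SU(5)_\perp$.
\item There is a renormalisable top coupling $\ten_1\ten_1\five_{12}$. Thus
$1$ and $2$ lie in one block, $\ten_1$ carries light matter, and $H_u$ has a
component on $\five_{12}$.
\item The curves carrying light matter admit no operator
$W^1=\ten\,\ten\,\ten\,\fb$, either directly or through the exchange of heavy
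triplets.
\item The quark and charged lepton Yukawa matrices have rank three.
\item The light charged spectrum is exactly that of the MSSM.
\end{enumerate}
These are the requirements of \cite{LNS}, including their demand that $W^1$ be
absent at the $SU(5)$ level. We only omit their condition that the tree-level
top coupling have rank one. On a compact $S$ the curves meet at several
points, and this rank is not fixed by the charges. We shall prove:
\begin{quote}\itshape
Up to relabelling, every model satisfying requirements 0--4 has blocks
$\{1,2\},\{3\},\{4\},\{5\}$ and $P_M=\mathrm{diag}(-,-,-,-,+)$. The charged
singlets with VEVs are exactly $\theta_{14}$ and $\theta_{34}$. All light
$\ten$'s lie on $\ten_1$, and $H_d$ is supported on $\fb_{13}$ and $\fb_{34}$.
The two spectra in Table~\ref{tab:spec} satisfy all the requirements.
\end{quote}

\subsection{Matter Parity and Monodromy}

Since $\det P_M=1$ and $\ten_1$ is odd, either four or two indices are odd. As
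in \cite{LNS} we call these case~I, with only $5$ even, and case~II, with only
$1$ and $2$ odd. The parity is constant on blocks and only even singlets have
VEVs. Indices of opposite parity are therefore incomparable.

In both cases we may apply (i) and (ii) to the even doublets, with $\phi=H_d$
and $\tilde n=1$. There is an upper set $\cU_0$ of even $\fb$ curves such that
\begin{equation}\label{U0}
\chi_L(\cU_0)=-1,\qquad 12\in\cU_0,\qquad H_d\text{ is supported outside }\cU_0 .
\end{equation}
In particular, $H_d$ has no component on a curve $w\succeq12$.

\subsection{Matter Parity Case I}

Here the matter curves are $\ten_i$ and $\fb_{i5}$, and the Higgs curves are
$\fb_{ij}$, with $i,j\leq4$. The only even $\ten$ curve is $\ten_5$, so
$M_5=N_5=0$. Complements of sets of matter indices are taken in $\{1,2,3,4\}$,
except when we use \eqref{key}.

\subsubsection{Matter Curves}

Let $\cT_Q,\cT_u,\cT_e,\cF_d,\cF_L\subset\{1,2,3,4\}$ be the lower sets
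generated by the supports of the five matter species. By (iii),
$\chi_Q(\cT_Q^c)=0$. Now $2\chi_Q=\chi_u+\chi_e$, and both terms are
non-negative on an upper set by (i). Hence both vanish on $\cT_Q^c$, and (ii)
gives $\cT_u,\cT_e\subset\cT_Q$. With $\cT=\cT_Q$ we have
\begin{equation}\label{NT}
\{1,2\}\subset\cT,\qquad\chi_Q(\cT)=3,\qquad N(\cT)=N(\cT^c)=0 .
\end{equation}
We claim that $\cT=\{1,2\}$. If $\cT$ has four elements, any matter $\fb_{k5}$
can be completed to an allowed $W^1$. Suppose then that $\cT=\{1,2,4\}$. For
the same reason, $\cF=\cF_d\cup\cF_L$ must lie in $\cT$. No matter curve can
then supply the index $3$ in a down-type Yukawa coupling. So $H_d$ has a
component on the upper set $\cH=\{13,34\}$ of Higgs curves containing this
index. We reach a contradiction in three steps.

\paragraph{Step 1: $N_{35}=0$.}
Assume first that $3\succ1$. Then $13\succeq12$, so by \eqref{U0} $H_d$ has a
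component on $34$, and $4\not\succeq1$. The only down-type Yukawa coupling is
$\ten_1\fb_{15}\fb_{34}$. Rank three requires $\chi_Q(1)\geq3$ and
$1\in\cF_d\cap\cF_L$. If $4$ and $1$ were incomparable, $\ten_4$ would carry a
light $Q$ and $\chi_Q(\cT)$ would exceed three. Hence $1\succ4$ and
$\cF_d=\cF_L=\cT$. Then (iii) gives $\chi_d(35)=\chi_L(35)=0$.

Now assume that $3\not\succ1$, so that at most the index $4$ lies below $3$.
Suppose that $3\succ4$ but $1\not\succ4$. Then the block $\{1,2\}$ is
comparable to nothing else, $H_u$ lies entirely on $\five_{12}$, and the light
$Q$ from $\ten_4$ has no up-type mass. So either nothing lies below $3$, or
$3\succ4$ and $1\succ4$. In the latter case $4$ belongs to both $\cF_d$ and
$\cF_L$. Either way, for $X=d,L$, the sets $\{3\}$ and
$\cF_X^c\setminus\{3\}$ are upper sets. Their chiralities are non-negative and
sum to zero, so again $\chi_d(35)=\chi_L(35)=0$.

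\paragraph{Step 2: there are more antitriplets than triplets on $\cH$.}
Equation~\eqref{key} with $I=\cT$ gives $N(\Lambda^2\cT)=N_{35}=0$. The total
flux through the Higgs curves vanishes by requirement~4, so $N(\cH)=0$. The
upper set $\cH\cap\cU_0$ misses part of the support of $H_u$, and
$\cH\cup\cU_0$ meets the support of $H_d$. By (ii) neither is tight. Therefore
\begin{equation}\label{excess}
\chi_d(\cH)=\chi_L(\cH)
=\chi_L(\cH\cap\cU_0)+\chi_L(\cH\cup\cU_0)-\chi_L(\cU_0)\geq1 .
\end{equation}

\paragraph{Step 3: triplet exchange generates $W^1$.}
The mass matrix of the even triplets is invertible. By \eqref{excess}, its
inverse cannot map the antitriplets on $\cH$ into the triplets on $\cH$. Some
antitriplet on $\cH$ therefore propagates into a triplet on $\Lambda^2\cT$,
and every such triplet couples to two matter $\ten$ curves.

An antitriplet on $13$ always couples to a pair of matter curves $\ten\,\fb$,
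because $\cF$ is a non-empty subset of $\cT$. An antitriplet on $34$ does so
if $1\in\cF$. If $1\notin\cF$, then $\cF=\{4\}$, so $4\not\succeq1$, and
Step~1 shows that $3\not\succ1$. No other Higgs curve then lies below $34$. An
antitriplet there would be massless, so there is none. In every case the
exchange produces $W^1$, against requirement~2.

\subsubsection{Higgs Curves and Singlet VEVs}

We now know that $\cT=\{1,2\}$. This is a block with nothing below it, and
$N_1=N_3+N_4=0$. We distinguish how many of the indices $3,4$ lie above it.

If both do, every Higgs curve lies above $12$, which contradicts \eqref{U0}.

If neither does, $q_{\{1,2\}}$ is unbroken and the curves $12$, $34$ and $15$
mix with no others. Then $N_{12}=1$, while $N_{34}$ is $-1$ or $0$ according
to whether $H_d$ lies on $34$. Equation~\eqref{key} with $I=\{3,4\}$ reads
\begin{equation}\label{N15}
N_{15}=N_{34}-N_{12},
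\end{equation}
so $N_{15}\neq0$. On the other hand, all $Q$ and $e^c$ have the same
$q_{\{1,2\}}$ charge. Yukawa matrices of rank three then require all $d^c$ and
$L$ to have a common charge as well. This gives $N_{15}=0$, a contradiction.

So we may take $4\succ1$ and $3\not\succ1$, which implies $3\not\succeq4$. As
$14\succeq12$, the field $H_d$ is supported on $\{13,34\}$. Suppose that
$4\not\succ3$. Then $q_{\{3\}}$ is unbroken, $N_3=0$ and $N_{12}+N_{14}=1$.
Equation~\eqref{key} with $I=\{3,5\}$ gives $N_{35}=1$, so there is a light
$d^c$ on $\fb_{35}$. Its Yukawa coupling contains the index $3$ twice and is
forbidden. Hence
\begin{equation}\label{poset}
4\succ1,\qquad4\succ3,\qquad1\text{ and }3\text{ are incomparable}.
\end{equation}
This fixes the blocks, and it means that $\theta_{14}$ and $\theta_{34}$ are
exactly the charged singlets with VEVs. They are halves of the pairs called
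$\mathbf 1_2$ and $\mathbf 1_4$ in \cite{LNS}. Any background in which the
VEVs come in conjugate pairs is excluded.

\subsubsection{Spectra and Masses}

To find the minimal models, let the $\ten$ curves carry only the three
families and the Higgs curves only $H_u$ and $H_d$. Then $N$ vanishes on the
$\ten$ curves and $N_{12}=1$. Besides \eqref{N15}, equation~\eqref{key} gives
\begin{equation}\label{N35}
N_{35}=N_{12}+N_{14},\qquad N_{45}=N_{12}+N_{13}.
\end{equation}

\emph{Model A} has $H_d$ on $\fb_{34}$, so
$(N_{15},N_{35},N_{45})=(-2,1,1)$. A $d^c$ on $\fb_{35}$ would have neither a
mass term nor a Yukawa coupling. Hence $\chi_L(35)\leq-1$, and there is at
least one heavy pair of doublets. If it is the only heavy pair, then
$\chi_d(35)=0$ and $\chi_L(45)\geq1$, so $\chi_d(15)$ is $0$ or $1$. A
renormalisable bottom coupling selects $\chi_d(15)=1$.

\emph{Model B} has $H_d$ on $\fb_{13}$, so
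$(N_{15},N_{35},N_{45})=(-1,1,0)$. Only $\fb_{45}$ has a Yukawa coupling, and
no $d^c$ or $L$ on $\fb_{15}$ or $\fb_{35}$ can become heavy. Hence
$\chi_d(15)\leq-1$ and $\chi_L(35)\leq-1$. The smallest spectrum saturates
both bounds.

\begin{table}[t]
\centering
$\begin{array}{c|c|rr|rr}
&&\multicolumn{2}{c|}{\text{Model A}}&\multicolumn{2}{c}{\text{Model B}}\\
\text{Curve}&\text{Name in \cite{LNS}}&\chi_d&\chi_L&\chi_d&\chi_L\\\hline
\fb_{12}&\fb_{H_u}&0&-1&0&-1\\
\fb_{13}&\fb_1&0&0&0&1\\
\fb_{14}&\fb_2&0&0&0&0\\
\fb_{34}&\fb_4&0&1&0&0\\\hline
\fb_{15}&\fb_3&1&3&-1&0\\
\fb_{35}&\fb_5&0&-1&0&-1\\
\fb_{45}&\fb_6&2&1&4&4
\end{array}$
\caption{The two minimal spectra. In both, $\ten_1$ carries three complete
families and the other $\ten$ curves are empty.}\label{tab:spec}
\end{table}

Table~\ref{tab:spec} shows the result. Suppressing coefficients and the
cut-off, the leading superpotentials are
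\begin{align}
W_A&=Qu^cH_u+e^cL_{15}H_d+Qd^c_{15}H_d+\theta_{14}Qd^c_{45}H_d
     +\theta_{34}L_{45}\overline L_{35},\\
W_B&=Qu^cH_u+e^cL_{45}H_d+Qd^c_{45}H_d
     +\theta_{14}d^c_{45}\overline{d^c}_{15}+\theta_{34}L_{45}\overline L_{35}.
\end{align}
All exotics are massive and all Yukawa matrices have rank three. The
$\mu$-term is forbidden because neither $34$ nor $13$ lies above $12$.

The operator $\ten_1\ten_1\ten_1\fb_{k5}$ contains at least three indices from
the block $\{1,2\}$, whereas a neutral operator of this type contains two. The
VEVs can only increase this number, so $W^1$ is absent to all orders. A
tree-level exchange between two pairs of matter fields needs an even field.
There are no even triplets among the zero modes, and the effects of
Kaluza--Klein modes are already part of the power series. Finally, $P_M$
forbids the renormalisable baryon and lepton number violating operators. Both
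models thus satisfy requirements 0--4.

The background is F-flat to all orders. The only neutral monomials linear in
one further singlet are $\theta_{41}\theta_{14}$ and $\theta_{43}\theta_{34}$.
These are mass terms, and they are absent for unpaired zero modes. The
K\"ahler potential may contain $\theta_{14}^2\theta_{34}^\dagger H_uH_d$ in
model~A and $\theta_{14}\theta_{34}^\dagger H_uH_d$ in model~B, so
supersymmetry breaking can generate $\mu$ as in \cite{GM}.

Model~B shows how the one-singlet obstruction of \cite{DMSS} is avoided. Its
$\mu$-term would need the factor $\theta_{14}/\theta_{34}$, and its $W^1$ the
inverse factor. One singlet lifts a pair of triplets and the other a pair of
doublets. Together these form a $\five+\fb$, which for equal masses leaves
one-loop unification unchanged.

\subsection{Matter Parity Case II}

Take $I=\{1,2\}$. The odd $\ten$ curve and the odd $\fb$ curves each carry
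three complete net families, so $N(I)=N(I\times I^c)=0$. Then \eqref{key}
gives $N_{12}=0$. But $q_I$ is unbroken, so the curve $12$ mixes with no
other. It carries $H_u$ and no triplet, so $N_{12}=1$. Case~II is therefore
impossible, whatever the monodromy among $3,4,5$ and whatever the VEVs. This
completes the classification.

\section{Semilocal Realisation}\label{sec:semi}

We now construct a spectral cover, fluxes and a singlet background for both
models. We use the formalism of \cite{DWHiggs,MSS,DWglue} and write
$c_1=c_1(S)$.

\subsection{The Spectral Cover}

In $X=\mathbb P(\cO_S\oplus K_S)$, with fibre coordinates $U,V$ and projection
$\pi$, the cover $\sum_k b_kU^{5-k}V^k=0$ must factorise as
\begin{equation}\label{cover}
(a_1V^2+a_2UV+a_3U^2)(a_4V+a_7U)(a_5V+a_8U)(a_6V+a_9U)=0 .
\end{equation}
We call the components $C_1,C_3,C_4,C_5$. The roots in $U/V$ are the $t_i$,
for example $t_3=-a_4/a_7$.

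If $a_7,a_8,a_9$ are pairwise coprime, the trace condition $b_1=0$ forces
$a_7a_8a_9$ to divide $a_3$. This is the ansatz of \cite{DP,LNS}, in which
$N_{13}=N_{14}=-N_{12}=N_1$ and $N_{34}=N_3+N_4$. All of these vanish by
Section~\ref{sec:class}, so doublets and triplets cannot be split. Common
factors are therefore necessary. Extra freedom in the trace condition was
exploited for fewer $U(1)$'s in \cite{DMSS}. Here we set
\begin{equation}
a_7=\alpha\beta g_7,\qquad a_8=\alpha\gamma g_8,\qquad a_9=\beta\gamma g_9,
\qquad\delta=\alpha\beta\gamma g_7g_8g_9,
\end{equation}
and define
\begin{equation}\label{Ps}
\begin{aligned}
P_{34}&=a_4\gamma g_8+a_5\beta g_7,& P_{15}&=a_1\beta\gamma-ca_6P_{34},\\
P_{35}&=a_4\gamma g_9+a_6\alpha g_7,& P_{14}&=a_1\alpha\gamma-ca_5P_{35},\\
P_{45}&=a_5\beta g_9+a_6\alpha g_8,& P_{13}&=a_1\alpha\beta-ca_4P_{45},\\
P_{12}&=g_9P_{34}+a_6\alpha g_7g_8,
\end{aligned}
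\end{equation}
where $c$ is a further section. Then $t_3+t_4+t_5=-P_{12}/\delta$, so the
trace condition is solved by
\begin{equation}
a_3=c\,\delta,\qquad a_2=-c\,P_{12}.
\end{equation}
Substitution gives
\begin{equation}
t_4+t_5=-\frac{g_7P_{45}}{\delta},\qquad
a_3(t_1+t_3)(t_2+t_3)=a_1-a_3t_3(t_4+t_5)=\frac{P_{13}}{\alpha\beta},
\end{equation}
and likewise for the other pairs. Since $b_0=c\,\delta^2\alpha\beta\gamma$, all
denominators cancel in the polynomial $b_0^3\prod_{i<j}(t_i+t_j)$ of the
$\five$ curves. Up to sign it is the product of the seven $P_{ij}$, so there
are no further matter curves.

\subsection{A Cubic Surface with a Point of $E_8$}

Let $S$ be a smooth cubic surface with an Eckardt point $p$, that is, a point
where three of its lines meet. We present $S$ as $\mathbb P^2$ blown up at
$p_1,\dots,p_6$, such that $p_1p_2$, $p_3p_4$ and $p_5p_6$ pass through $p$.
Let $\ell$ be the line class, $E_i$ the exceptional curves, and $L_{ij}$ the
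proper transform of $p_ip_j$. We write $(n;m_1,\dots,m_6)$ for
$n\ell-\sum m_iE_i$, so the intersection form is $nn'-\sum m_im_i'$ and
$c_1=(3;1,1,1,1,1,1)$. Choose sections with the following zero loci, taking
proper transforms throughout:
\begin{equation}
\begin{array}{c|l|l}
a_4,\ a_5,\ a_6&L_{12},\ L_{34},\ L_{56}&\text{see Table~\ref{tab:curves}}\\
a_1&\text{general conic through }p,p_4,p_6&(2;0,0,0,1,0,1)\\
\alpha&\text{conic through all }p_i\text{ except }p_5&(2;1,1,1,1,0,1)\\
\beta&L_{15}&(1;1,0,0,0,1,0)\\
\gamma&L_{35}&(1;0,0,1,0,1,0)\\
g_7&\text{general line through }p_2&(1;0,1,0,0,0,0)\\
g_8&\text{general line through }p_4&(1;0,0,0,1,0,0)\\
g_9&L_{26}+L_{46}&(2;0,1,0,1,0,2)\\
c&E_2&(0;0,-1,0,0,0,0)
\end{array}
\end{equation}
One finds $[a_7]-[a_4]=[a_8]-[a_5]=[a_9]-[a_6]=c_1$ and
$[a_3]-[a_2]=[a_2]-[a_1]=c_1$, as \eqref{cover} requires. With
$\Sigma_1=[a_1]$, the class of $b_0$ is $\eta=6c_1+\Sigma_1$.

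All $b_k$ vanish at a point only if one factor of \eqref{cover} vanishes
identically there. This does not happen. The line $L_{12}$ has zero
intersection with each component of $a_7=0$ and is not one of them, and the
same holds for the other two linear factors. For the quadratic factor,
$a_1=0$ is disjoint from $E_2$. It also misses the finite set
$\delta=P_{12}=0$, because $p$ is the only base point of our conics on $S$ and
$\delta(p)\neq0$. In particular $C_3,C_4,C_5$ are isomorphic to $S$, and $C_1$
is a finite double cover.

At $p$ the sections $a_1,a_2,a_4,a_5,a_6$ vanish and $b_0$ does not, so $p$ is
a point of $E_8$. The discriminant $a_2^2-4a_1a_3$ vanishes there to first
order, which gives the monodromy $t_1\leftrightarrow t_2$.

Table~\ref{tab:curves} lists the matter curves. For general normalisations of
the sections, each $P_{ij}$ is a general member of the pencil spanned by its
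two terms in \eqref{Ps}. These pencils have no fixed components and their
classes are primitive. By Bertini's theorem the curves are irreducible.

\begin{table}[t]
\centering
$\begin{array}{c|c|c|rc|rc}
&&&\multicolumn{2}{c|}{\text{Model A}}&\multicolumn{2}{c}{\text{Model B}}\\
\text{Curve}&\text{Equation}&\text{Class }\Sigma&N&M&N&M\\\hline
\ten_1&a_1&(2;0,0,0,1,0,1)&0&3&0&3\\
\ten_3&a_4&(1;1,1,0,0,0,0)&0&0&0&0\\
\ten_4&a_5&(1;0,0,1,1,0,0)&0&0&0&0\\
\ten_5&a_6&(1;0,0,0,0,1,1)&0&0&0&0\\\hline
\fb_{12}&P_{12}&(5;1,2,1,2,1,2)&1&0+0&1&0+0\\
\fb_{13}&P_{13}&(5;2,1,1,2,1,2)&0&0+0&-1&0+0\\
\fb_{14}&P_{14}&(5;1,1,2,2,1,2)&0&0+0&0&0+0\\
\fb_{34}&P_{34}&(3;1,1,1,1,1,0)&-1&1-1&0&1-1\\
\fb_{15}&P_{15}&(4;1,0,1,1,2,1)&-2&0+1&-1&0-1\\
\fb_{35}&P_{35}&(4;1,2,1,1,1,2)&1&-2+2&1&-2+2\\
\fb_{45}&P_{45}&(4;1,1,1,2,1,2)&1&5-3&0&5-1
\end{array}$
\caption{Matter curves and flux restrictions. For $\fb_{ij}$ we display $M$ as
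$f_i\cdot\Sigma_{ij}+f_j\cdot\Sigma_{ij}$.}\label{tab:curves}
\end{table}

\subsection{Fluxes}

In \cite{DP,LNS} the integers $M$ are parameters subject to linear
constraints. We derive them from line bundles $\cN_i$ on the $C_i$. Let
$F_Y=c_1(L_Y^{5/6})$ be the hypercharge flux, so that $N=F_Y\cdot\Sigma$. We
absorb the fractional hypercharge of $Q$ into the bundle
$\bigoplus\pi_*\cN_i$, whose first Chern class must then equal $F_Y$.

Since $\pi_*\cO_{C_1}=\cO\oplus\cO(-\Sigma_1-c_1)$, we put
\begin{equation}
\cN_1=\pi^*\cO\bigl(f_1+\tfrac12(\Sigma_1+c_1)\bigr),\qquad
\cN_i=\pi^*\cO(f_i)\quad(i=3,4,5),
\end{equation}
with $2f_1+f_3+f_4+f_5=F_Y$. The standard index formula integrates the flux
over the matter curves in the cover, omitting components at infinity
\cite{DWHiggs,MSS}. With $f_2=f_1$ it reads
\begin{equation}
M_i=f_i\cdot\Sigma_i,\qquad M_{ij}=(f_i+f_j)\cdot\Sigma_{ij}.
\end{equation}
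In both models we take
\begin{equation}
f_1=\tfrac32(1;1,1,1,0,1,0),\qquad f_4=-(9;6,4,4,5,7,5).
\end{equation}
Then $\cN_1=\pi^*\cO(4;2,2,2,1,2,1)$ is integral, as required. The other
fluxes are
\begin{equation}
\begin{array}{c|l|l}
&\text{Model A}&\text{Model B}\\\hline
F_Y&(-1;0,-1,0,-1,0,-1)&(0;1,-1,0,0,0,0)\\
f_3&(2;1,1,0,0,3,2)&(5;1,4,-3,6,6,2)\\
f_5&(3;2,-1,1,4,1,2)&(1;3,-4,4,-1,-2,3)
\end{array}
\end{equation}
They obey $2f_1+f_3+f_4+f_5=F_Y$. They also obey
$F_Y\cdot c_1=F_Y\cdot\eta=0$ and $F_Y^2=-2$, the conditions for massless
hypercharge and for the absence of bulk exotics \cite{BHV}. The intersection
numbers are given in Table~\ref{tab:curves}. By \eqref{chi} they reproduce
Table~\ref{tab:spec}.

The $\ten$ curves are rational, so there the index gives the exact spectrum.
On the $\fb$ curves we have computed only the index. The absence of further
vector-like pairs, and the presence of the allowed couplings, remain the
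genericity assumption of Section~\ref{sec:order}.

\subsection{Singlet VEVs and Stability}

The VEVs $\theta_{14}$ and $\theta_{34}$ correspond to an extension of
spectral sheaves \cite{DWglue},
\begin{equation}\label{ext}
0\longrightarrow\cN_1\oplus\cN_3\longrightarrow\mathcal E
\longrightarrow\cN_4\longrightarrow0 .
\end{equation}
We show that one exists, is trivial at infinity, and satisfies the D-term
conditions.

The extensions of $\cN_4$ by $\cN_i$ are the sections of
$\cN_i\otimes\cN_4^{-1}\otimes\cO(C_4)$ on $C_i\cap C_4$. Requiring them to
vanish at $V=0$ replaces $\cO(C_4)$ by $\pi^*\cO(\Sigma_4)$. On $C_4\cong S$,
the intersections with $C_3$ and $C_1$ have the equations
\begin{equation}
\alpha\,(a_4\gamma g_8-a_5\beta g_7)=0,\qquad
a_8\,\bigl(a_1a_8+ca_5(P_{12}+a_5\beta g_7g_9)\bigr)=0 .
\end{equation}
The prefactors $\alpha$ and $a_8$ define components at infinity. Call the
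remaining curves $\Gamma_{34}$ and $\Gamma_{14}$. Sections that also vanish on
the components at infinity are sections of the following line bundles:
\begin{equation}
\begin{array}{c|c|c|c|c}
\text{Curve}&\text{Class}&\text{Line bundle}&\text{Degree}&\text{Arithmetic genus}\\\hline
\Gamma_{34}&(3;1,1,1,1,1,0)&f_3-f_4+\Sigma_4-[\alpha]&1&1\\
\Gamma_{14}&(6;1,1,2,3,1,2)&f_1-f_4+\frac12(\Sigma_1-c_1)&5&5
\end{array}
\end{equation}
The numbers are the same in both models. Each bundle has Euler characteristic
one and hence a non-zero section. These two sections define \eqref{ext}.

Now take the ample class $J=\Sigma_1+(2+\epsilon)c_1$ with
$0<\epsilon<\frac12$. In both models
\begin{equation}
J\cdot(2f_1,\,f_3,\,f_4,\,f_5)=(-3\epsilon,\,-\epsilon,\,4\epsilon,\,0),
\qquad J\cdot F_Y=0 .
\end{equation}
Thus $\pi_*\mathcal E$ and $\pi_*\cN_5$ have degree zero. Consider a non-zero
subsheaf of $\mathcal E$ of smaller rank. If its support omits $C_4$, it lies
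in $\cN_1\oplus\cN_3$ and has negative degree. Otherwise its support omits
$C_i$ for $i=1$ or $3$. The extension by $\cN_i$ then splits over its image in
$\cN_4$. This image must vanish along a curve $Z\subset\Gamma_{i4}$ on which
$\theta_{i4}$ is non-zero. The degree is therefore at most
$4\epsilon-J\cdot Z\leq4\epsilon-2<0$.

So $\mathcal E$ is stable and $\mathcal E\oplus\cN_5$ is polystable, which is
the D-term condition for a glued cover \cite{DWglue}. The VEVs can be made
small by taking $\epsilon$ small.

\subsection{Constraints on a Global Completion}

The surface and the cover fit into a compact base. The class
$3c_1-\Sigma_1=(7;3,3,3,2,3,2)$ is non-negative on all 27 lines and has square
five, so it contains a smooth curve. Let $B_3$ be the blow-up of
$\mathbb P^3$ along this curve, and let $H$ be the hyperplane class. The
proper transform of $S$ has normal bundle $\Sigma_1$, in agreement with
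$\eta=6c_1+\Sigma_1$. The image of $H^2(B_3)$ in $H^2(S)$ is spanned by $c_1$
and $\Sigma_1$, so both choices of $F_Y$ are trivial in $B_3$. Each $b_k$ is a
section of $\cO((6-k)H+S)|_S$. It extends to a Tate coefficient on $B_3$,
since $H^1(B_3,\cO((6-k)H))=0$.

This is not yet a global completion. A factorisation on $S$ does not guarantee
that the $U(1)$'s, and with them the selection rules, survive in the fourfold
\cite{HKTW2,GW}. There is in fact a sharp constraint. Palti \cite{Palti}
observed that spectral covers need not cancel the $U(1)_Y$--$U(1)^2$ anomaly.
For the generator $q_I$, equation~\eqref{key} turns this anomaly into
\begin{equation}
\mathcal A_I=3\sum_{\ten}q_I^2N+\sum_{\fb}q_I^2N
=2N(\Lambda^2I)+(4-2|I|)\,N(I).
\end{equation}
For $I=\{5\}$, the $U(1)$ that contains $P_M$, it equals $2N_5=0$.

Suppose that $\mathcal A_I$ vanished for all $I$. By Section~\ref{sec:class}
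the blocks are $\{1,2\},\{3\},\{4\},\{5\}$. The one-element sets give
$N_3=N_4=0$, and the two-element sets give $N_{12}=N_{34}=N_{35}=N_{45}=0$.
Then \eqref{N35} gives $N_{13}=N_{14}=0$, as Palti found for this
factorisation. No Higgs curve is split, contradicting requirement~4.

Every model satisfying requirements 0--4 therefore has a non-zero anomaly of
this type. According to Mayrhofer, Palti and Weigand \cite{MPW}, such a model
can be globally consistent only if a $U(1)$ entering the anomaly is
geometrically massive. They exhibit the corresponding Green--Schwarz
cancellation in type~IIB. We have not shown that it occurs for our models.

\section{Conclusions and Outlook}\label{sec:concl}

For generic couplings, a matter parity inside $SU(5)_\perp$ is compatible with
the MSSM spectrum, massive quarks and leptons, and the absence of
dimension-five proton decay in a semilocal model. This needs two departures
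from the setting of \cite{LNS}. The singlet VEVs must form the T-brane
\eqref{poset}, and the coefficients $a_7,a_8,a_9$ must have common factors.
Neither suffices alone. With both, the first model of \cite{LNS} has a
realisation in which all $\ten$'s lie on one curve. There is also a second
solution whose only extra charged states are a heavy $\five+\fb$. The other
matter parity of \cite{LNS} is excluded for every monodromy and every choice
of VEVs.

Our results are semilocal. We have not computed the Yukawa coefficients or the
vector-like spectrum on the $\fb$ curves. We have also not addressed flavour
hierarchies, neutrino masses, the D3-brane tadpole or instanton corrections.
The classification does, however, identify what a global construction must
supply. Geometrically massless $U(1)$'s cannot complete any model in this
class. The remaining question is whether the cover of Section~\ref{sec:semi}
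occurs in a compactification with a geometrically massive one.

\appendix
\section{Generic Mass Matrices}\label{app}

We prove statements (i)--(iii) of Section~\ref{sec:order}. They are a form of
the Dulmage--Mendelsohn decomposition \cite{DM}. Let $n$ and $\tilde n$ count
the massless $\phi$'s and $\tilde\phi$'s, so that the total chirality is
$n-\tilde n$.

(i) The $\tilde\phi$'s on an upper set $\cU$ couple only to $\phi$'s on $\cU$.
At least $-\chi(\cU)$ combinations of them are therefore massless, which is
the inequality. The rank of a matrix with independent entries equals the size
of a maximal matching among its allowed entries. By the deficiency form of
Hall's theorem, there is a set $R$ of $\tilde\phi$'s which couples to exactly
$|R|-\tilde n$ of the $\phi$'s. These are all the $\phi$'s on the upper set
$\cU$ generated by $R$. Hence $\chi(\cU)\leq-\tilde n$, and $\cU$ is tight.

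(ii) A tight set already supports $\tilde n$ independent massless
$\tilde\phi$'s, so it supports all of them. Its complement has chirality $n$,
and the $\phi$'s there couple only to $\tilde\phi$'s in the complement. So the
complement supports all $n$ massless $\phi$'s.

(iii) Let $\tilde n=0$. By (i) and the identity
$\chi(\cU\cup\cU')+\chi(\cU\cap\cU')=\chi(\cU)+\chi(\cU')$, a union of tight
sets is tight. Let $\cU$ be the largest one. By (ii) it suffices to show that
each maximal equivalence class of curves outside $\cU$ meets the support.

Adding such a class to $\cU$ gives an upper set which is not tight, so the
class carries some field $\phi$. Suppose that this field occurs in no massless
state. Deleting it then leaves $n$ unchanged and raises $\tilde n$ to one. By
(i), the reduced spectrum has an upper set of chirality $-1$. This set
contains the curve of the deleted field and was tight before the deletion,
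contradicting the maximality of $\cU$.

\begin{thebibliography}{99}
\bibitem{DW1} R.~Donagi and M.~Wijnholt, \emph{Model Building with F-Theory},
arXiv:0802.2969; \emph{Breaking GUT Groups in F-Theory}, arXiv:0808.2223.
\bibitem{BHV} C.~Beasley, J.~J.~Heckman and C.~Vafa, \emph{GUTs and
Exceptional Branes in F-theory I, II}, arXiv:0802.3391, arXiv:0806.0102.
\bibitem{HTV} J.~J.~Heckman, A.~Tavanfar and C.~Vafa, \emph{The Point of $E_8$
in F-theory GUTs}, arXiv:0906.0581.
\bibitem{LNS} C.~L\"udeling, H.~P.~Nilles and C.~C.~Stephan, \emph{The
Potential Fate of Local Model Building}, arXiv:1101.3346.
\bibitem{DP} E.~Dudas and E.~Palti, \emph{On hypercharge flux and exotics in
F-theory GUTs}, arXiv:1007.1297.
\bibitem{CCHV} S.~Cecotti, C.~C\'ordova, J.~J.~Heckman and C.~Vafa,
\emph{T-Branes and Monodromy}, arXiv:1010.5780.
\bibitem{DMSS} M.~J.~Dolan, J.~Marsano, N.~Saulina and S.~Sch\"afer-Nameki,
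\emph{F-theory GUTs with U(1) Symmetries: Generalities and Survey},
arXiv:1102.0290.
\bibitem{KMOR} S.~Krippendorf, D.~K.~Mayorga Pe\~na, P.-K.~Oehlmann and
F.~Ruehle, \emph{Rational F-Theory GUTs without exotics}, arXiv:1401.5084.
\bibitem{BPS} F.~Baume, E.~Palti and S.~Schwieger, \emph{On $E_8$ and F-Theory
GUTs}, arXiv:1502.03878.
\bibitem{HKTW1} H.~Hayashi, T.~Kawano, Y.~Tsuchiya and T.~Watari, \emph{Flavor
Structure in F-theory Compactifications}, arXiv:0910.2762.
\bibitem{CR} H.~Clemens and S.~Raby, \emph{The Absence of Observable Proton
Decay in a Global SU(5) F-theory Model}, arXiv:2308.13102.
\bibitem{LNSe} M.~Leurer, Y.~Nir and N.~Seiberg, \emph{Mass Matrix Models: The
Sequel}, hep-ph/9310320.
\bibitem{TW} R.~Tatar and T.~Watari, \emph{Proton Decay, Yukawa Couplings and
Underlying Gauge Symmetry in String Theory}, hep-th/0602238.
\bibitem{Palti} E.~Palti, \emph{A Note on Hypercharge Flux, Anomalies, and
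U(1)s in F-theory GUTs}, arXiv:1209.4421.
\bibitem{DWglue} R.~Donagi and M.~Wijnholt, \emph{Gluing Branes, I},
arXiv:1104.2610.
\bibitem{Marsano} J.~Marsano, \emph{Hypercharge Flux, Exotics, and Anomaly
Cancellation in F-theory GUTs}, arXiv:1011.2212.
\bibitem{GM} G.~F.~Giudice and A.~Masiero, Phys.\ Lett.\ B \textbf{206} (1988)
480.
\bibitem{DWHiggs} R.~Donagi and M.~Wijnholt, \emph{Higgs Bundles and UV
Completion in F-Theory}, arXiv:0904.1218.
\bibitem{MSS} J.~Marsano, N.~Saulina and S.~Sch\"afer-Nameki,
\emph{Monodromies, Fluxes, and Compact Three-Generation F-theory GUTs},
arXiv:0906.4672.
\bibitem{HKTW2} H.~Hayashi, T.~Kawano, Y.~Tsuchiya and T.~Watari, \emph{More
on Dimension-4 Proton Decay Problem in F-theory}, arXiv:1004.3870.
\bibitem{GW} T.~W.~Grimm and T.~Weigand, \emph{On Abelian Gauge Symmetries and
Proton Decay in Global F-theory GUTs}, arXiv:1006.0226.
\bibitem{MPW} C.~Mayrhofer, E.~Palti and T.~Weigand, \emph{Hypercharge Flux in
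IIB and F-theory: Anomalies and Gauge Coupling Unification}, arXiv:1303.3589.
\bibitem{DM} A.~L.~Dulmage and N.~S.~Mendelsohn, \emph{Coverings of bipartite
graphs}, Canad.\ J.\ Math.\ \textbf{10} (1958) 517.
\end{thebibliography}
\end{document}
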